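\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\cO{{\mathcal O}}
\def\rk{{\mathrm{rk}}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\sB{{\mathsf B}}
\def\eff{\mathrm{eff}}
\def\NS{\mathrm{NS}}
\def\Supp{\mathrm{Supp}}

\title[Balanced line bundles and products]{Balanced line bundles and birational morphisms from products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The consistency of Manin's conjecture depends on inequalities between
invariants of a variety and those of its subvarieties.
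Hassett, Tanimoto, and Tschinkel established such inequalities for
orbit closures of intermediate subgroups in equivariant
compactifications of homogeneous spaces.
We give a short proof of their theorem, by applying the ramification
formula and Zariski's Main Theorem to a birational morphism from a product.
A variant of the argument removes their hypothesis on rational sections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider a Fano variety $X$ over a number field, with a height attached
to an ample line bundle $L$. According to the conjectures of
\cite{FMT} and \cite{BM}, the number of rational points of height at most
$\sB$, outside an exceptional set, should grow like
$$
\sB^{a(X,L)}\log(\sB)^{b(X,L)-1},
$$
with exponents determined by the cone of effective divisors
(see Section~\ref{sect:general}).
The predicted contribution of a subvariety $Y\subsetneq X$ is therefore
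negligible when
\begin{equation}
\label{eqn:balanced}
(a(Y,L|_Y),b(Y,L|_Y))<(a(X,L),b(X,L))
\end{equation}
lexicographically. Hassett, Tanimoto, and Tschinkel then call $L$
{\em balanced} with respect to $Y$. This can fail for a dominant family of
subvarieties \cite{BT}. In the presence of a group action they proved
the following, over an algebraically closed field of characteristic zero:

\begin{theo}[{\cite[Theorem 1]{HTT}}]
\label{thm:main}
Consider connected linear algebraic groups
$$
H\subsetneq M\subsetneq G
$$
such that $G\ra M\backslash G$ has a rational section.
Suppose that $X$ is a smooth projective $G$-equivariant compactification
of $H\backslash G$ and that $-K_X$ is big.
Then $-K_X$ is balanced with respect to the closure $Y$ of
$H\backslash M$ in $X$.
\end{theo}

The strictness of the inclusions is implicit in \cite{HTT}, where the
notion is defined for uniruled $Y\subsetneq X$.
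The case of vector groups goes back to Chambert-Loir and Tschinkel
\cite[Section 7]{CLT}. For an application to counting rational points
see \cite{GTT}, and for recent progress on Manin's conjecture for
equivariant compactifications see \cite{TTT}.

The proof in \cite[Section 5]{HTT} compactifies $M\backslash G$ and
equivariantly resolves the rational map from $X$ to this compactification.
The invariants of $X$ are carried to the new model by means of the
Negativity Lemma and a theorem of Boucksom on the pseudo-effective cone.
A restriction map between quotients of N\'eron--Severi spaces is then shown
to be surjective, by matching boundary components of the model with those of
a fiber and by using exact sequences for Picard groups of
homogeneous spaces.
Later, Lehmann and Tanimoto proved a related statement without group
actions: when $a(X,L)L+K_X$ is rigid, a family violating
\eqref{eqn:balanced} and mapping birationally onto $X$ must have nontrivial
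monodromy on N\'eron--Severi groups (see \cite[Section 1.1]{LT}).
Their argument uses the Minimal Model Program and requires $L$ to be nef.

The proof given here needs none of these tools. For any resolution $V$ of
$Y$, a section over an open set $S\subset M\backslash G$ defines a
birational {\em morphism}
$$
V\times S\ra X.
$$
There is no indeterminacy to resolve, and a divisor $C$ on $V$ extends
to $C\times S$, so the boundary plays no role.
The existence of such a morphism already implies \eqref{eqn:balanced}.

We retain two ideas from \cite{HTT}: comparing the $b$-invariants through a
restriction map which is surjective but not injective, and using the section
to translate points into $Y$, which is done there for boundary components
\cite[Lemma 34]{HTT}. Bounding the $a$-invariant by the ramification formula
is standard; see \cite[Proposition 4.1]{LTT}.

\

Section~\ref{sect:general} fixes definitions and records the standard facts
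we use. Section~\ref{sect:balanced} treats morphisms from products, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sect:equi}.
Section~\ref{sect:bundles} is not needed for that proof; it adapts the
argument to arbitrary big line bundles and dispenses with the rational section.

\section{Generalities}
\label{sect:general}

The ground field is algebraically closed of characteristic zero,
varieties are integral and separated, and groups act on the right.
For $X$ smooth and projective, $\Lambda_{\eff}(X)\subset\NS(X,\bR)$ is the
closed cone generated by classes of effective divisors; its interior consists
of the big classes. We use the same symbol for a divisor, its line bundle, and
its class. In particular, $D|_V$ stands for $\cO(D)|_V$.

A {\em supported face} is a set
$$
F=\Lambda_{\eff}(X)\cap\ker(\lambda),
$$
where $\lambda$ is a linear form, nonnegative on $\Lambda_{\eff}(X)$.
If a sum of classes in $\Lambda_{\eff}(X)$ lies in $F$, then so does each
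summand. We write $\langle F\rangle$ for the linear span of $F$.

\begin{defi}[{\cite[Section 2]{HTT}}]
\label{defi:ab}
For a big line bundle $L$ on $X$, put
$$
a(X,L)=\min\{t\in\bR \mid tL+K_X\in\Lambda_{\eff}(X)\}.
$$
Let $F(X,L)$ be the smallest supported face containing $a(X,L)L+K_X$, and put
$$
b(X,L)=\dim\big(\NS(X,\bR)/\langle F(X,L)\rangle\big).
$$
For a singular variety, both numbers are computed after pulling back $L$
to a resolution.
\end{defi}

They do not depend on the resolution; in any case, our proof of
Theorem~\ref{thm:main} applies to every choice.
The cone $\Lambda_{\eff}(X)$ contains no line \cite[Proposition 1.3]{BFJ},
so $\{0\}$ is a supported face. Hence, when $-K_X$ is big,
\begin{equation}
\label{eqn:anti}
a(X,-K_X)=1,\quad F(X,-K_X)=\{0\},\quad b(X,-K_X)=\rk\,\NS(X).
\end{equation}

We rely on the following textbook results:
\begin{itemize}
\item A big divisor is numerically the sum of an ample and an effective
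$\bQ$-divisor (Kodaira's lemma). The pullback of an ample divisor under a
morphism of projective varieties which is generically finite onto its image
is big \cite[Section 2.2]{Laz}.
\item A birational morphism with finite fibers from a variety to a normal
variety is an open immersion (Zariski's Main Theorem, \cite[III.9]{Mum}).
\end{itemize}

Let $\phi:Z\ra X$ be a birational morphism of smooth varieties, not necessarily
proper. Its {\em ramification divisor} $R$ is the zero divisor of
$\det(d\phi)$. It is effective, possibly zero, and
$$
R\sim K_Z-\phi^*K_X.
$$

\begin{lemm}
\label{lemm:closure}
For every divisor $D$ on $Z$ there is a divisor $\overline{D}$ on $X$ such that
$\phi^*\overline{D}-D$ is supported on $R$.
If $D$ is prime and is not a component of $R$, then the closure of $\phi(D)$
is a prime divisor, and it may be taken as $\overline{D}$.
\end{lemm}

\begin{proof}
On $W=Z\setminus\Supp(R)$ the morphism $\phi$ is \'etale and birational,
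so Zariski's Main Theorem identifies $W$ with an open subset of $X$.
Let $\overline{D}$ be the closure of $D|_W$ in $X$, taken component by component.
Then $\phi^*\overline{D}$ and $D$ agree on $W$.
\end{proof}

\section{Balanced line bundles}
\label{sect:balanced}

\begin{defi}[{\cite[Definition 20]{HTT}}]
Let $Y\subsetneq X$ be uniruled projective varieties. A big line bundle $L$
on $X$ is {\em balanced with respect to $Y$} if $L|_Y$ is big and
\eqref{eqn:balanced} holds. Allowing equality in \eqref{eqn:balanced}
gives the notion of a {\em weakly balanced} line bundle.
\end{defi}

The next statement, which involves no group, is the substance of the proof.

\begin{prop}
\label{prop:product}
Let $X$, $V$, and $S$ be smooth varieties of positive dimension, with $X$ and
$V$ projective and $-K_X$ big. Let
$$
\phi:V\times S\ra X
$$
be a birational morphism. Then, for general $s\in S$, the line bundle
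$L_s=-\phi^*K_X|_{V\times\{s\}}$ is big and
$$
(a(V,L_s),b(V,L_s))<(1,\rk\,\NS(X)).
$$
\end{prop}

\begin{proof}
Let $R$ be the ramification divisor of $\phi$. Write $-K_X=A+N$, with $A$ an
ample and $N$ an effective $\bQ$-divisor, and fix a prime divisor $T\subset S$
such that $V\times T$ is not a component of $R$. A general $s\in S$ satisfies
$$
s\notin T\quad\text{and}\quad V\times\{s\}\not\subset\Supp(R+\phi^*N).
$$
Identify $V$ with $V\times\{s\}$ and put $f=\phi|_V$.
Since $\phi$ is \'etale at the general point of $V$, the morphism $f$ is
generically finite onto its image. Thus $L_s=f^*A+f^*N$ is the sum of a big and
an effective class, and is big. As $K_{V\times S}|_V=K_V$, the class
$$
L_s+K_V=R|_V
$$
is effective, whence $a(V,L_s)\le 1$.

Suppose that $a(V,L_s)=1$. Then $F=F(V,L_s)$ contains $R|_V$, and therefore the
restriction to $V$ of each component of $R$. By Lemma~\ref{lemm:closure}, the
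linear map
$$
\Phi:\NS(X,\bR)\ra\NS(V,\bR)/\langle F\rangle
$$
induced by $f^*$ satisfies
$$
\Phi(\overline{D})=D|_V \bmod \langle F\rangle
$$
for every divisor $D$ on $V\times S$. We apply this twice:
\begin{itemize}
\item For $D=C\times S$, with $C$ any divisor on $V$, we have $D|_V=C$.
Hence $\Phi$ is surjective.
\item For $D=V\times T$ we have $D|_V=0$. But $\overline{D}$ is a prime divisor
on the projective variety $X$, so it has positive degree and its class is
nonzero. Hence $\Phi$ is not injective.
\end{itemize}
The target of $\Phi$ has dimension $b(V,L_s)$, so $b(V,L_s)<\rk\,\NS(X)$.
\end{proof}

\begin{rema}
Neither birationality nor the product structure can simply be omitted.
The lines on a smooth intersection of two quadrics in $\bP^5$ give a morphism
$\bP^1\times S\ra X$ of degree four, and both pairs of invariants equal $(1,1)$.
For the total space of a general pencil of cubic surfaces, the pair is $(1,2)$,
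while for a smooth fiber it is $(1,7)$. See \cite[Examples 27 and 29]{HTT}.
\end{rema}

\section{Equivariant geometry}
\label{sect:equi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The varieties $X$ and $Y$ have positive dimension and are dominated by
connected linear groups, so they are unirational, and in particular uniruled.
Let $\sigma:S\ra G$ be a section over a dense open subset
$S\subset M\backslash G$; note that $S$ is smooth of positive dimension.
Write $\pi:H\backslash G\ra M\backslash G$ for the projection. The morphism
$$
(H\backslash M)\times S\ra\pi^{-1}(S),\qquad (y,s)\mapsto y\cdot\sigma(s),
$$
is an isomorphism, with inverse
$x\mapsto(x\cdot\sigma(\pi(x))^{-1},\pi(x))$.
Hence, for any resolution $f:V\ra Y\subset X$, the formula
$$
\phi(v,s)=f(v)\cdot\sigma(s)
$$
defines a birational morphism $\phi:V\times S\ra X$.
Translation by $\sigma(s)$ is an automorphism of $X$ and so preserves $K_X$.
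Thus $L_s=-f^*K_X$ for every $s\in S$, and the theorem follows from
Proposition~\ref{prop:product} and \eqref{eqn:anti}.
\end{proof}

\begin{exam}
Let $G=\bG_a^2\times\bG_a$ act by translations on $X=\bP^2\times\bP^1$, with
$H$ trivial and $M=(\bG_a\times 0)\times\bG_a$. Then $V=Y=\ell\times\bP^1$ for a
line $\ell$, we may take $S=\bA^1$, and
$$
\phi((x:z),w,s)=((x:sz:z),w),\qquad R=\{z=0\}.
$$
The class $-K_X|_Y$ has bidegree $(3,2)$, so $a(Y,-K_X|_Y)=1$.
The restriction $\NS(X)\ra\NS(Y)$ is bijective, but $\Phi$ has a kernel:
if $\ell'$ is a line parallel to $\ell$, then $\ell'\times\bP^1$ meets $Y$ only
at infinity, that is, along $R|_Y$. Accordingly, $b(Y,-K_X|_Y)=1<2$.
\end{exam}

\section{Homogeneous fiber bundles}
\label{sect:bundles}

Without a rational section, the product can be replaced by a homogeneous fiber
bundle. This costs three further standard results, for a connected closed
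subgroup $M$ of a connected linear algebraic group $G$:
\begin{enumerate}
\item A projective $M$-variety has an $M$-equivariant projective resolution $V$,
which is an isomorphism over the smooth locus
\cite[Proposition 3.9.1 and Theorem 3.36]{Kol}.
\item Every line bundle on $V$ has a positive power which admits an
$M$-linearization \cite[Corollary 1.6]{GIT}.
\item Since $V$ thus carries a linearized ample line bundle, the action
$(v,g)\cdot m=(v\cdot m,m^{-1}g)$ makes $V\times G$ a principal $M$-bundle over
a quasi-projective variety $V\times^MG$ \cite[Proposition 7.1]{GIT}.
\end{enumerate}

\begin{theo}
\label{thm:general}
Consider connected linear algebraic groups $H\subsetneq M\subsetneq G$,
a smooth projective $G$-equivariant compactification $X$ of $H\backslash G$,
and the closure $Y\subset X$ of $H\backslash M$.
Every big line bundle $L$ on $X$ is weakly balanced with respect to $Y$.
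It is balanced with respect to $Y$ if no prime divisor meeting $H\backslash G$
has its class in $F(X,L)$, for instance if $L=-K_X$.
\end{theo}

\begin{proof}
Let $f:V\ra Y\subset X$ be a resolution as in (1), and put $Z=V\times^MG$.
The projection $p:Z\ra M\backslash G$ pulls back to $V\times G\ra G$, so it is
smooth with fibers isomorphic to $V$. Identify $V$ with the fiber over the base
point. Linearized line bundles on $V$ extend to $Z$, by descent from
$V\times G$. By (2), the restrictions of divisors on $Z$ therefore span
$\NS(V,\bR)$.

The $G$-equivariant morphism
$$
\phi:Z\ra X,\qquad [v,g]\mapsto f(v)\cdot g,
$$
restricts to $f$ on $V$. It is birational, since it identifies
$(H\backslash M)\times^MG$ with $H\backslash G$.
Its ramification divisor $R$ is $G$-stable, and so contains no fiber of $p$.

As $G$ is connected, the translates of a divisor on $X$ all have the same class,
and the support of a general translate does not contain $Y$.
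Thus $f^*$ maps $\Lambda_{\eff}(X)$ into $\Lambda_{\eff}(V)$, and $f^*L$ is big
by Kodaira's lemma. Put $a=a(X,L)$. Since $K_Z|_V=K_V$, we have
\begin{equation}
\label{eqn:adjoint}
af^*L+K_V=f^*(aL+K_X)+R|_V\in\Lambda_{\eff}(V),
\end{equation}
whence $a(V,f^*L)\le a$.

Suppose that equality holds, and let $\lambda$ be a linear form defining the
supported face $F=F(V,f^*L)$. By \eqref{eqn:adjoint}, $F$ contains $f^*(aL+K_X)$
and the restriction of each component of $R$. The form $\lambda\circ f^*$ is
nonnegative on $\Lambda_{\eff}(X)$ and vanishes at $aL+K_X$, hence on $F(X,L)$.
So $f^*$ induces a linear map
$$
\Phi:\NS(X,\bR)/\langle F(X,L)\rangle\ra\NS(V,\bR)/\langle F\rangle.
$$
Lemma~\ref{lemm:closure} gives $\Phi(\overline{D})=D|_V\bmod\langle F\rangle$
for every divisor $D$ on $Z$. Hence $\Phi$ is surjective and
$b(V,f^*L)\le b(X,L)$.

Finally, take $D=p^{-1}(T)$, where $T\subset M\backslash G$ is a prime divisor
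avoiding the base point. Then $\overline{D}$ is a prime divisor meeting
$H\backslash G$, and $\Phi(\overline{D})=0$. If its class is not in
$F(X,L)=\Lambda_{\eff}(X)\cap\langle F(X,L)\rangle$, then $\Phi$ is not
injective, and the inequality is strict.
\end{proof}

\begin{rema}
The hypotheses of \cite[Theorem 36]{HTT} serve to ensure that $F(X,L)$ is
generated by the components of a rigid effective divisor $E$, i.e., one with
$h^0(nE)=1$ for all $n\ge1$. Theorem~\ref{thm:general} gives balancedness in
that situation. Indeed, numerical and $\bQ$-linear equivalence agree on the
unirational variety $X$, so by rigidity a prime divisor $P$ with class in
$F(X,L)$ is a component of $E$. The same is true of every translate of $P$,
so $P$ does not meet the open orbit.
\end{rema}

\end{document}
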